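# Gradient estimates in fractional Dirichlet problems beyond the Dini condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h$ be the classical torsion function of a $C^1$, or vanishing Reifenberg flat, open set with flatness modulus $\omega$. We show that the logarithmic gradient of the fractional torsion function agrees with that of $h^s$ up to a relative error $O(\omega^2)$, and we prove a corresponding estimate for general solutions. If $\int_0\omega^2\,dr/r<\infty$, this gives a necessary and sufficient condition, independent of $s$, for the boundary continuity of $\delta^{1-s}\nabla u$, which Fall and Jarohs proved in $C^{1,1}$ domains. The square Dini condition is sharp.

## 1. Introduction

Let $n\ge2$, $0<s<1$ and $L=(-\Delta)^s$. Let $\Omega\subset\mathbb R^n$ be bounded and open, and put $\delta=\operatorname{dist}(\cdot,\mathbb R^n\setminus\Omega)$. We study distributional solutions $u\in C(\mathbb R^n)$ of
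$$Lu=g\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^n\setminus\Omega. \tag{1.1}$$

### Known results

For $C^{1,1}$ sets, Fall and Jarohs [FJ] proved that, for some $\beta>0$,
$$\delta^{1-s}\nabla u\in C^\beta(\overline\Omega),\qquad \delta^{1-s}\nabla u\cdot\nabla\delta=s\,u/\delta^s\ \text{ on }\partial\Omega .$$
They also proved $|\nabla(u/\delta^s)|\le C\delta^{\min(\alpha,s)-1}$ when $u/\delta^s\in C^\alpha$ with $\alpha\ne s$, and asked whether the barrier at $s$ can be passed. Their data are bounded if $s>1/2$. If $s\le1/2$, they are of the form $f(x,u)$, with $f$ Lipschitz in $u$ and $C^\sigma$ in $x$ for some $\sigma>1-2s$.

The best related results known to us are the following.

* The Schauder theory of $u/\delta^s$ in $C^{k,\gamma}$ domains is due to Ros-Oton and Serra [RS1–RS3], Grubb [Gb], and Abatangelo and Ros-Oton [AR].
* $C^s$ regularity and the Hopf lemma hold under Dini-type conditions on the normal, for very general operators (Grube [Ge], Grube and Ros-Oton [GR]). Cho and Song [CS] showed that $C^{1,\mathrm{Dini}}$ is the optimal condition on the modulus for the decay rate $\delta^s$.
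* In Reifenberg flat domains there are Hölder, boundary Harnack and gradient bounds [BKS, Ny]. In Lipschitz domains there are $L^2$ bounds for $u/\delta^s$ on level sets of $\delta$ [CFR].

These results do not determine which non-Dini domains still have the Fall–Jarohs property, or what replaces it in the others.

### New results

A *$\vartheta$-modulus* is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$ and $\omega(r)/r^\vartheta$ nonincreasing. We call $\Omega$ *$\omega$-flat* if there are $C,r_0>0$ such that, for all $z\in\partial\Omega$ and $r<r_0$, some unit vector $\nu$ satisfies
$$\{p\in B_r(z):(p-z)\cdot\nu>Cr\omega(r)\}\subset\Omega\cap B_r(z)\subset\{p:(p-z)\cdot\nu>-Cr\omega(r)\}.$$

**Throughout, $\Omega$ is $\omega$-flat for a $\vartheta$-modulus $\omega$ with $\vartheta<1/2$.**

This covers every bounded $C^1$ set and every bounded vanishing Reifenberg flat set. Indeed, any bounded modulus of continuity $\omega_0$ is majorized by the $\vartheta$-modulus $\omega(r)=\sup_{t\ge1}t^{-\vartheta}\omega_0(tr)$. Since $\omega(r)^a\le a\vartheta\int_1^\infty\omega_0(tr)^at^{-1-a\vartheta}dt$ for $a>0$, this replacement preserves the Dini and square Dini conditions.

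Let $h$ and $U$ be the classical and fractional torsion functions:
$$-\Delta h=1,\quad LU=1\ \text{ in }\Omega,\qquad h=U=0\ \text{ outside }\Omega.$$
Fix $\alpha,\tau\in(0,1)$ and $\sigma\in[0,1)$ with $\tau\le2s+\sigma-1$. Write $[\,\cdot\,]_{\sigma;B}$ for the Hölder seminorm on $B$, or the essential oscillation if $\sigma=0$. Put $B^x=B_{\delta(x)/2}(x)$. We always assume
$$\|g\|:=\|g\|_{L^\infty(\Omega)}+\sup_{x\in\Omega}\delta(x)^{s+\sigma-\alpha}[g]_{\sigma;B^x}<\infty .$$
This includes all the data in [FJ] (see Section 5). Finally, set
$$\Psi=\frac u{h^s},\qquad \mathcal N[f](x)=\delta(x)|\nabla f(x)|+\delta(x)^{1+\tau}[\nabla f]_{\tau;B_{\delta(x)/4}(x)}.$$

**Theorem 1 (quadratic gradient estimate).** *With $C$ independent of $g$, we have in $\Omega$*
$$\Big|\frac{\nabla U}U-s\frac{\nabla h}h\Big|\le C\,\frac{\omega(\delta)^2}{\delta}, \tag{1.2}$$
$$\mathcal N[\Psi]\le C\|g\|\,\frac{\omega(\delta)^2U+\delta^{s+\alpha}}{h^s}. \tag{1.3}$$
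*If $0\le g\not\equiv0$, then $\delta\nabla u/u-s\nabla h/|\nabla h|\to0$ uniformly as $\delta\to0$.*

No integrability of $\omega$ is assumed in Theorem 1.

**Theorem 2 (characterization).** *Suppose $\int_0^1\omega(r)^2dr/r<\infty$. Then $\Psi\in C(\overline\Omega)$, and uniformly as $\delta\to0$,*
$$\delta^{1-s}\nabla u=|\nabla h|^s\Big(s\Psi\frac{\nabla h}{|\nabla h|}+o(1)\Big). \tag{1.4}$$
*If $\nabla h\in C(\overline\Omega)$, then $u/\delta^s$ and $\delta^{1-s}\nabla u$ belong to $C(\overline\Omega)$, with boundary values $\Psi|\nabla h|^s$ and $s\Psi|\nabla h|^{s-1}\nabla h$ (the latter read as $0$ where $\nabla h=0$).*

*If $0\le g\not\equiv0$, then $\Psi>0$ on $\overline\Omega$, and:*

1. *$\delta^{1-s}\nabla u\in C(\overline\Omega)$ if and only if $\nabla h\in C(\overline\Omega)$;*
2. *$u\in C^s(\mathbb R^n)$ if and only if $h$ is Lipschitz;*
3. *$\inf_\Omega u/\delta^s>0$ if and only if $\inf_\Omega h/\delta>0$.*

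**Theorem 3 (sharpness).** *Let $\omega$ be any $\vartheta$-modulus with $\vartheta<s/2$. There is a bounded $\omega$-flat $C^1$ domain $\Omega_\omega\subset\mathbb R^2$, with $\nabla h\in C(\overline{\Omega_\omega})$ and $\nabla h\neq0$ on the boundary, that has the following properties.*

1. *If $\int_0^1\omega\,dr/r=\infty$, then $\Omega_\omega$ is not $C^{1,\mathrm{Dini}}$.*
2. *If $\int_0^1\omega^2dr/r=\infty$, then $U/\delta^s$ and $\delta^{1-s}\nabla U$ are unbounded. More precisely, there are points $x_r$ with $\delta(x_r)\asymp r$ and*
$$\frac{U(x_r)}{h(x_r)^s}\ge c\exp\Big(c\int_r^1\omega(t)^2\frac{dt}t\Big).$$

For example, take $\omega(r)=|\log r|^{-a}$ near $0$. Then $\delta^{1-s}\nabla U$ is continuous on $\overline{\Omega_\omega}$ exactly when $a>1/2$, whereas the Dini condition requires $a>1$. Part 2 also shows that $\omega^2$ cannot in general be replaced by $o(\omega^2)$ in (1.2).

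**Corollary 4.** *Let $\Omega$ be $C^{1,\gamma}$ with $0<\gamma<1$, and let $\nu$ be the inner normal. Then*
$$\|u/h^s\|_{C^{\min(2\gamma,\alpha)}(\overline\Omega)}+\|\delta^{1-s}\nabla u\|_{C^{\min(\gamma,\alpha,\tau)}(\overline\Omega)}\le C\|g\|.$$
*Moreover, $|\nabla(u/\delta^s)|\le C\|g\|\delta^{\min(\gamma,\alpha)-1}$ almost everywhere, and $\delta^{1-s}\nabla u=s(u/\delta^s)\nu$ on $\partial\Omega$.*

Thus dividing by $h^s$ instead of $\delta^s$ doubles the Hölder exponent supplied by the boundary. The statements about $\delta$ sharpen those of [FJ] and answer their question for Hölder data, although they are close to what the expansions in [RS3, AR] give. The main new results are Theorems 1–3 and the exponent $2\gamma$.

The key step is an exact formula for $Lh^s$ that is quadratic in the deviation of $h$ from its tangent plane, apart from a harmless term due to $\Delta h$ (Section 4). Its linearization is the known fact that $(y_n)_+^{s-1}$ times a bounded harmonic function is $s$-harmonic in a half-space; compare the Martin kernel in [Bo]. Section 3 adapts the blow-up method of [RS2], working modulo constants as in [DSV, AR]. For the Laplacian, square Dini remainders in boundary asymptotics go back to Warschawski; see also [KM].

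**Notation.** We write $m=n+2s$, $\langle y\rangle=1+|y|$, $y_+=(y_n)_+$ and $\mathbb H=\{y_n>0\}$. The kernel of $L$ is $c_{n,s}|y|^{-m}$. Unless it is explicitly fixed, $\eta>0$ is arbitrarily small and may change from line to line; constants may depend on it. Unspecified limits are taken as $\delta(x)\to0$. We prove estimates only near $\partial\Omega$, since on compact subsets they follow from interior regularity.

## 2. Geometry

Flatness gives, for small $r$,
$$|\delta(p)-((p-z)\cdot\nu)_+|\le Cr\omega(r)\qquad\text{for }p\in B_{r/3}(z). \tag{2.1}$$
So on $B^x$ the function $\delta$ is within $C\delta\omega(\delta)$ of an affine function with unit gradient. Glue these affine functions by a Whitney partition of unity, using positive constants on the finitely many large balls. We obtain $\rho\in C^\infty(\Omega)$ with $\rho\asymp\delta$ and
$$|\rho/\delta-1|+\big||\nabla\rho|-1\big|+\delta|\nabla^2\rho|+\delta^2|\nabla^3\rho|\le C\omega(\delta). \tag{2.2}$$
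We extend $\rho$ by zero.

By *frames* we mean a family of maps $T(y)=x+d\,O(y-e_n)$, indexed by $x$ near $\partial\Omega$, with $O$ orthogonal, $d/\delta(x)\to1$ and $Oe_n-\nabla\rho(x)\to0$. Put $\tilde\Omega=T^{-1}\Omega$ and $\tilde\delta=\delta\circ T/d$.

By (2.2), $\tilde\delta\to y_n$ near $e_n$. Flatness at any fixed multiple of the scale $d$ then shows that $\tilde\delta\to y_+$ locally uniformly in $\mathbb R^n$. It also shows that each compact subset of $\{y_n<0\}$ eventually misses $\tilde\Omega$.

For $x,p\in\Omega$ put
$$D=D(x,p)=|x-p|+\delta(x)+\delta(p),\qquad \Lambda=\Lambda(x,p)=\frac{D}{\min\{\delta(x),\delta(p)\}}.$$
If $p=T(y)$, then
$$D/\delta(x)\asymp\langle y\rangle,\qquad \tilde\delta\le C\langle y\rangle,\qquad \Lambda\le C\langle y\rangle^2/\tilde\delta. \tag{2.3}$$

There is $r_1>0$ with the following property. If $D\le r_1$, then $x$ and $p$ are joined by a curve $\mathcal C$ of length at most $CD$, on which $\delta\ge cD/\Lambda$, such that
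$$\int_{\mathcal C}\frac{\mu(\delta)}\delta\le C\int_{D/\Lambda}^{CD}\mu(t)\frac{dt}t\qquad\text{for all nondecreasing }\mu\ge0. \tag{2.4}$$
To construct it, follow $\nabla\rho/|\nabla\rho|$ for time $D$ from each $q\in\{x,p\}$. At time $t$ we have $\delta\asymp\delta(q)+t$. Then join the two endpoints by a segment. By (2.1) at a scale comparable to $D$, we have $\delta\asymp D$ on this segment.

**Lemma 2.1.** *Let $f$ be locally Lipschitz in $\Omega$.*

*(a) If $\delta|\nabla f|\le\lambda$ near $\partial\Omega$, then $|f(p)-f(x)|\le C_0\lambda\log\Lambda+C_f$ for all $x,p$, where $C_0=C_0(\Omega)$.*

*(b) Fix $\theta,\eta\in(0,1)$. Let $M,W>0$ satisfy, for all $x,p$,*
$$M(p)\le C_1M(x)\Lambda^\eta,\qquad W(p)\le C_1W(x)\Big(\frac D{\delta(x)}\Big)^\theta\Lambda^\eta,\qquad \delta^\theta M\le C_1W.$$
*If $|f|\le M$ and $\delta|\nabla f|\le W$, then*
$$|f(p)-f(x)|\le C(\Omega,C_1,\eta)\,W(x)\Big(\frac D{\delta(x)}\Big)^\theta\Lambda^{2\eta}.$$

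*(c) If $\delta|\nabla f|\le\mu(\delta)$ with $\mu$ nondecreasing and $\int_0^1\mu\,dt/t<\infty$, then $f\in C(\overline\Omega)$. If $\mu(t)=Ct^\beta$ with $0<\beta<1$, then $f\in C^\beta(\overline\Omega)$.*

*Proof.* (a) For small $D$, use (2.4). Otherwise, follow $\nabla\rho/|\nabla\rho|$ from each point into a fixed compact subset of $\Omega$, where $f$ is bounded.

(b) If $D\le r_1$, integrate along $\mathcal C$. For $q\in\mathcal C$ we have $D(x,q)\le CD$ and $\Lambda(x,q)\le C\Lambda$, while $\int_{\mathcal C}\delta^{-1}\le C\log\Lambda$. If $D>r_1$, use
$$|f(p)|+|f(x)|\le CM(x)\Lambda^\eta\le CW(x)\delta(x)^{-\theta}\Lambda^\eta.$$

(c) Continuity follows from (2.4). For the Hölder bound, integrate along the segment if $p\in B^x$. Otherwise $D\le C|x-p|$, and we use (2.4) or the boundedness of $f$. ∎

Call $M>0$ *slow* if $M(p)\le C_\eta M(x)\Lambda^\eta$ for every $\eta>0$. Then $1/M$ is slow and $c\delta^\eta\le M\le C\delta^{-\eta}$. By (a), $M$ is slow whenever $\delta|\nabla\log M|\to0$.

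We also need a volume bound. Fix $\lambda$ small in terms of $\eta$. For small $r$, flatness lets us cover $\partial\Omega\cap B_r(z)$ by $C_n\lambda^{1-n}\le\lambda^{1-n-\eta}$ balls of radius $\lambda r$ centred on $\partial\Omega$. Iterating gives, for every ball $B_r$ and in every frame,
$$|\{0<\tilde\delta<t\}\cap B_r|\le Cr^n(t/r)^{1-\eta},\qquad \int_{\tilde\Omega\cap B_r}\tilde\delta^{-a}\le C_ar^{n-a}\quad(0\le a<1). \tag{2.5}$$

## 3. Gradient estimates relative to an approximate solution

In this section we allow $0<s\le1$.

The complement of $\Omega$ has positive density at every boundary point, so (1.1) has a unique continuous solution for bounded $g$. We use the comparison and strong maximum principles and the identity $Ly_+^s=0$ in $\mathbb H$; see [FR]. We also use two estimates for bounded continuous $v$, both classical when $s=1$.

**(I)** [RS1, RS2, FR] For balls $B'\Subset B$,
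$$\|v\|_{C^{1,\tau}(B')}\le C\big(\|v\|_{L^\infty(\mathbb R^n)}+\|Lv\|_{L^\infty(B)}+[Lv]_{\sigma;B}\big).$$

**(II)** [AR, Theorem 1.4, flat case] If $v=0$ outside $\mathbb H$, then for every $\beta\in(0,1)$,
$$\|v/y_n^s\|_{C^\beta(B_{1/2}\cap\mathbb H)}\le C\big(\|v\|_{L^\infty(\mathbb R^n)}+\|Lv\|_{C^1(B_1\cap\mathbb H)}\big).$$

**Lemma 3.1.** *Let $v\in C(\mathbb R^n)$ satisfy $|v|\le\langle y\rangle^\kappa$, where $0<\kappa<1+s$.*

*(i) If $v$ is bounded and $[Lv]_{\sigma;B}\le1$, then $\|v\|_{C^{1,\tau}(B')}\le C$ for $B'\Subset B$, with $C$ independent of $v$.*

*(ii) If $v=0$ outside $\mathbb H$, and $\int vL\zeta=0$ for all $\zeta\in C_c^\infty(\mathbb H)$ with $\int\zeta=0$, then $v$ is a multiple of $y_+^s$.*

The integral in (ii) converges because $|L\zeta|\le C\langle y\rangle^{-m-1}$.

*Proof.* Let $y_0$ be the centre of $B$, and let $\chi\in C_c^\infty$ equal $1$ on $2B$. Put
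$$\mathcal T(y)=c_{n,s}\int(1-\chi(z))v(z)\big(|y-z|^{-m}-|y_0-z|^{-m}\big)dz,$$
or $\mathcal T=0$ if $s=1$. Then $\|\mathcal T\|_{C^1(B)}\le C$.

(i) In $B$ we have $L(\chi v)=Lv+\mathcal T+\text{const}$. Testing against a fixed nonnegative bump bounds a weighted mean of $L(\chi v)$, and hence its supremum. Apply (I) to $\chi v$.

(ii) Take $B=B_1$. Now $L(\chi v)=\mathcal T+\text{const}$ in $B_1\cap\mathbb H$, and the constant is bounded in the same way. So (II) bounds $v/y_n^s$ in $C^\beta(B_{1/2}\cap\mathbb H)$. Applying this to $r^{-\kappa}v(r\,\cdot)$ for $r\ge1$ gives
$$[v/y_n^s]_{\beta;B_{r/2}\cap\mathbb H}\le Cr^{\kappa-s-\beta}.$$
Choose $\beta>\kappa-s$ and let $r\to\infty$. ∎

**Lemma 3.2.** *If $u$ solves (1.1) with $g\ge0$ and $u>0$ in $\Omega$, then $c\delta^{s+\eta}\le u\le C\delta^{s-\eta}$.*

*Proof.* For $0<a<2s$ put $b(a)=(Ly_+^a)(e_n)$. If $s=1$, then $b(a)=a(1-a)$. If $s<1$, the integral formula for $L$ shows that $b''<0$ and $b(0+)>0$. Since $b(s)=0$, in both cases
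$$b'(s)<0. \tag{3.1}$$
Dominated convergence in frames gives $\delta^{2s}\rho^{-a}L\rho^a\to b(a)$. Hence $L\rho^{s-\eta}\ge1$ and $L\rho^{s+\eta}\le0$ near $\partial\Omega$. Compare $u$ with multiples of these functions. ∎

**Proposition 3.3.** *Let $\mu$ be a $\theta$-modulus with $\theta<1$. Let $R\in C(\mathbb R^n)$ vanish outside $\Omega$, be smooth and positive in $\Omega$, and satisfy*
$$\delta|\nabla\log(R/\rho^s)|\to0,\qquad \delta^2|\nabla^2R|\le CR,\qquad \delta^{1+2s}|\nabla LR|\le C\mu(\delta)R.$$
*Let $u$ be as in Lemma 3.2, with $\|g\|<\infty$. Then, with $C$ depending on $u$,*
$$\mathcal N[u/R]\le C\,\frac{\mu(\delta)u+\delta^{s+\alpha}}R.$$

*Proof.* We may assume $\theta\ge\alpha$. Put $f=u/R$. Since $R/\rho^s$ is slow, Lemma 3.2 gives
$$c_\epsilon\delta^\epsilon\le f\le C_\epsilon\delta^{-\epsilon}\qquad\text{for every }\epsilon>0. \tag{3.2}$$

*Step 1: a majorant.* Fix $\eta>0$ with $3\eta<\min(s,1-\theta)$, and set $\lambda=\eta/C_0$. Let $k$ be the quasihyperbolic distance, that is, the length metric with density $1/\delta$, taken to be infinite between different components. It has geodesics in each component, and $k(x,p)\ge|\log(\delta(x)/\delta(p))|$; see [GO]. Define
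$$M(x)=\sup_{p\in\Omega}f(p)e^{-\lambda k(x,p)}\ge f(x).$$
By (3.2), the supremum is finite and attained. The triangle inequality gives $\delta|\nabla\log M|\le\lambda$, so $M(p)\le CM(x)\Lambda^\eta$ by Lemma 2.1(a). For $j\in\{1,2,\dots,\infty\}$ let
$$W_j=(\mu(\delta)+1/j)M+\delta^{s+\alpha}/R.$$
The pairs $(M,AW_j)$ satisfy the three conditions of Lemma 2.1(b), uniformly in $j$ and $A\ge1$. Also $W_\infty/M\to0$, by Lemma 3.2.

*Step 2: $\mathcal N[f]\le CW_\infty$.* In a frame at $x$ we have $R\circ T\le CR(x)\tilde\delta^s\Lambda^\eta$. Hence $u\circ T\le CR(x)M(x)\langle y\rangle^{s+2\eta}$, and Lemma 3.1(i) gives $\delta|\nabla f|\le CM$. Therefore
$$A_j:=\sup_\Omega\frac{\delta|\nabla f|}{W_j}<\infty\qquad\text{for }j<\infty.$$

Whenever $\delta|\nabla f|\le AW_j$ in $\Omega$ with $A\ge1$, consider
$$v=\frac{(u-f(x)R)\circ T}{A\,W_j(x)R(x)}.$$
Lemma 2.1(b) and (2.3) give
$$|v|\le C\tilde\delta^{s-3\eta}\langle y\rangle^{\theta+6\eta}\le C\langle y\rangle^\kappa,\qquad \kappa=s+\theta+3\eta<1+s. \tag{3.3}$$
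For each ball $B\Subset\mathbb H$ and small $\delta(x)$, the hypotheses on $g$ and $LR$ give
$$[Lv]_{\sigma;B}\le C_B\,\frac{\delta^{s+\alpha}+\mu(\delta)fR}{AW_jR}(x)\le\frac{C_B}A. \tag{3.4}$$

Suppose that the nondecreasing sequence $A_j$ tends to infinity. Choose $x_j$ at which $\delta|\nabla f|\ge A_jW_j/2$. Then $\delta(x_j)\to0$. The corresponding functions $v_j$, with $A=A_j$, satisfy $v_j(e_n)=0$ and $|\nabla v_j(e_n)|\ge1/3$ for large $j$.

By (3.3), (3.4) and Lemma 3.1(i), a subsequence converges in $C^1_{\rm loc}(\mathbb H)$ and locally uniformly in $\mathbb R^n$. The limit vanishes outside $\mathbb H$. By (3.4) and dominated convergence, Lemma 3.1(ii) applies to it, so it is a multiple of $y_+^s$. But it vanishes at $e_n$ and has nonzero gradient there, a contradiction.

Thus $\delta|\nabla f|\le CW_\infty$. Now use (3.3) and (3.4) with $j=\infty$, apply Lemma 3.1(i), and divide by $R\circ T/R(x)$. This gives $\mathcal N[f]\le CW_\infty$.

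*Step 3: $M=f$ near $\partial\Omega$.* Suppose the supremum defining $M(x)$ is attained at $p\ne x$. The triangle inequality gives $M(p)=f(p)$. For $q$ on a geodesic from $p$ to $x$, maximality gives $f(q)\le f(p)e^{-\lambda k(p,q)}$. Therefore
$$\lambda M(p)\le\delta(p)|\nabla f(p)|\le CW_\infty(p).$$
Since $W_\infty/M\to0$, the point $p$ lies in a fixed compact subset of $\Omega$. Then $f(x)\le M(x)\le C\delta(x)^\lambda$, which contradicts (3.2) when $\delta(x)$ is small. ∎

Apply the proposition with $s=1$, $R=\rho$, $\mu=\omega$, $u=h$ and $\alpha=1/2$. Since $\omega(\delta)h\ge c\delta^{1+\vartheta+\eta}\ge c\delta^{3/2}$, we obtain the first two estimates in
$$\delta\Big|\nabla\log\frac h\rho\Big|\le C\omega(\delta),\qquad \Big|\frac{\delta\nabla h}h-\nabla\rho\Big|\le C\omega(\delta),\qquad \delta^k|\nabla^kh|\le C_k\omega(\delta)h\quad(k\ge2). \tag{3.5}$$
The first estimate and (2.2) show that, on $B^x$, the function $h$ is within $C\omega(\delta(x))h(x)$ of an affine function. The third estimate then follows from interior estimates for $-\Delta h=1$. In particular, $h/\delta$ is slow and $\delta|\nabla h|/h\to1$.

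## 4. A quadratic formula for $Lh^s$

From now on $s<1$. By (3.5), we may use the frames given by
$$d=\frac{h(x)}{|\nabla h(x)|},\qquad Oe_n=\frac{\nabla h(x)}{|\nabla h(x)|}.$$
Put
$$H=\frac{h\circ T}{h(x)},\qquad w=H-y_n,\qquad \varepsilon=\omega(\delta(x)),\qquad \varepsilon_0=\frac{d^2}{h(x)}.$$
Then $w(e_n)=0$, $\nabla w(e_n)=0$, and $-\Delta H=\varepsilon_0$ in $\tilde\Omega$. Since $\vartheta<1/2$, we have $\varepsilon_0\le Cd^{1-\eta}=o(\varepsilon^2)$.

By (3.5), $\|w\|_{C^k(B)}\le C_{k,B}\,\varepsilon$ for every ball $B\Subset\mathbb H$ once $d$ is small. In all of $\tilde\Omega$,
$$\frac H{\tilde\delta}+\frac{\tilde\delta}H+|\nabla H|\le C\Lambda^\eta,\qquad |\nabla w|+\frac{|w|}{\langle y\rangle}\le C\varepsilon\langle y\rangle^\vartheta\Lambda^\eta. \tag{4.1}$$
The first bound holds because $h/\delta$ is slow. The bound on $\nabla w$ is Lemma 2.1(b) for $\nabla h$, with $M=Ch/\delta$ and $W=C\omega(\delta)h/\delta$. The bound on $w$ follows by integration along $\mathcal C$ if $D\le r_1$. If $D>r_1$, it follows from $|w|\le H+|y|$ and $\varepsilon\langle y\rangle^\vartheta\ge c$.

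Introduce the local operator
$$Pf=\Delta(y_n^2f)-2(1+s)\partial_n(y_nf)+s(1+s)f.$$
Direct computation gives
$$P=y_n^2\Delta_{y'}+(y_n\partial_n-s)(y_n\partial_n-s+1),\qquad P^*\phi=y_n^{1-s}\Delta(y_n^{1+s}\phi)\ \text{ in }\mathbb H,$$
where $P^*$ is the formal adjoint. By the first formula and homogeneity,
$$P(y_+^{s-1}\ell)=0\ \text{ in }\mathcal D'(\mathbb R^n)\qquad\text{for every affine function }\ell. \tag{4.2}$$

**Lemma 4.1.** *In $\mathcal D'(\mathbb R^n)$ we have $P(H^s)=\Delta Q_0+Q_1+Q_2$, where the $Q_i$ vanish outside $\tilde\Omega$ and, in $\tilde\Omega$,*
$$\begin{aligned}
Q_0&=H^sw^2,\\
Q_1&=-(1+s)\big[(2-s)H^s|\nabla w|^2+2sH^{s-1}w\,\nabla H\cdot\nabla w\big],\\
Q_2&=-\varepsilon_0H^s\big(sH-2(1+s)w\big).
\end{aligned}$$

*Proof.* The distributions $\nabla H^a$ for $a\ge s$, and $\Delta H^a$ for $a\ge1+s$, are the integrable functions given by the chain rule in $\tilde\Omega$. To see this, cut off at distance $t$ from the boundary using $\rho$. By (4.1) and (2.5), the error terms are $O(t^{s-\eta})$.

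Insert $y_n^2H^s=Q_0+2y_nH^{s+1}-H^{s+2}$ in the definition of $P$. The terms containing $\Delta H$ sum to $Q_2$, and
$$\frac{P(H^s)-\Delta Q_0-Q_2}{1+s}=2sy_nH^{s-1}\big(|\nabla H|^2-\partial_nH\big)+H^s\big(4\partial_nH-(s+2)|\nabla H|^2+s-2\big).$$
Since $\nabla H=e_n+\nabla w$, the first bracket equals $\nabla H\cdot\nabla w=\partial_nw+|\nabla w|^2$. The second equals $-2s\partial_nw-(s+2)|\nabla w|^2$. Substituting $y_n=H-w$ cancels the linear terms and leaves $Q_1/(1+s)$. ∎

By (4.1) and (2.3),
$$\langle y\rangle^{-2}|Q_0|+|Q_1|\le C\varepsilon^2\tilde\delta^{s-1-\eta}\langle y\rangle^{1+2\vartheta+2\eta},\qquad |Q_2|\le C\varepsilon_0\langle y\rangle^{1+s+\eta}. \tag{4.3}$$
Hence (2.5) gives, for $r\ge1$,
$$\int_{B_r(0)}\big(\langle y\rangle^{-2}|Q_0|+|Q_1|\big)\le C\varepsilon^2r^{n+s+2\vartheta+\eta}. \tag{4.4}$$

Next we write the kernel of $L$ as $P^*$ of another kernel. Define $G$ on $[0,\infty)$ by
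$$G(0)=0,\qquad G'(t)=(1+4t)^{-n/2}\int_0^ta^{s-1}(1+4a)^{n/2-1}da,$$
so that $(1+4t)G''+2nG'=t^{s-1}$. Then $G(t)=t^{1+s}\Phi(t)$, where
$$\Phi(t)=\int_0^1\!\!\int_0^1a^sb^{s-1}(1+4at)^{-n/2}(1+4abt)^{n/2-1}\,db\,da$$
is real analytic on $(-1/4,\infty)$. For $t\ge1$ we have $G'(t)\le Ct^{s-1}$, and so
$$|\Phi(t)|+t|\Phi'(t)|\le C/t. \tag{4.5}$$
For $\xi\in\mathbb H$, let $\bar\xi$ be its reflection in $\partial\mathbb H$, and set
$$K(\xi,y)=|y-\xi|^{-m}\Phi(t),\qquad t=\frac{\xi_ny_n}{|y-\xi|^2}.$$
Since $1+4t=|y-\bar\xi|^2/|y-\xi|^2$, the function $K(\xi,\cdot)$ is analytic on $\mathbb R^n\setminus\{\xi,\bar\xi\}$. We claim that on this set
$$P_y^*K=|y-\xi|^{-m}. \tag{4.6}$$

By scaling and horizontal translation, take $\xi=e_n$. In the variable $z=(y-e_n)/|y-e_n|^2$ we have $t=|z|^2+z_n$. Thus $|\nabla_zt|^2=1+4t$ and $\Delta_zt=2n$. The Kelvin transform gives, in $\mathbb H\setminus\{e_n\}$,
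$$\Delta_y(y_n^{1+s}K)=\Delta_y\big(|y-e_n|^{2-n}G(t)\big)=|y-e_n|^{-n-2}t^{s-1}=y_n^{s-1}|y-e_n|^{-m}.$$
This is (4.6) in $\mathbb H$, and analyticity gives it on the whole set.

Let $\xi\in B_{1/8}(e_n)$. For $|y-\xi|\le3/4$, (4.5) and (4.6) give
$$|K|+|(\nabla_\xi+\nabla_y)K|+|y-\xi||\nabla_yK|+|y-\xi|^2|\Delta_yK|\le C|y-\xi|^{2-m}. \tag{4.7}$$
The right side is locally integrable, because $m-2<n$. For $y\notin B_{1/4}(e_n)\cup B_{1/2}(-e_n)$, the variable $t$ stays in a compact subset of $(-1/4,\infty)$, and
$$|\nabla_\xi^i\nabla_y^jK|\le C\langle y\rangle^{-m-i-j}\qquad(i\le1,\ j\le2). \tag{4.8}$$
We take $d$ so small that $B_{3/4}(e_n)\subset\tilde\Omega$ and $B_{3/4}(-e_n)\cap\tilde\Omega=\emptyset$.

**Lemma 4.2.** *For $\xi\in B_{1/8}(e_n)$,*
$$L(H^s)(\xi)=-c_{n,s}\big\langle\Delta Q_0+Q_1+Q_2,\ K(\xi,\cdot)\big\rangle.$$

The pairing makes sense because the distribution has compact support, is smooth near $\xi$, and vanishes near $\bar\xi$.

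*Proof.* Choose an affine $\ell$ such that $f=H^s-y_+^{s-1}\ell$ is $O(|y-\xi|^2)$ at $\xi$. We have $L(y_+^{s-1}\ell)(\xi)=0$. Indeed, this holds for $y_+^s$, for its derivative $sy_+^{s-1}$, and, by oddness, for $y_+^{s-1}(y_i-\xi_i)$ with $i<n$. By (4.6),
$$L(H^s)(\xi)=-c_{n,s}\int f\,|y-\xi|^{-m}dy=-c_{n,s}\int f\,P_y^*K\,dy.$$

Note that $f$ vanishes near $\bar\xi$. Cut $K$ off smoothly at distances $1/j$ and $j$ from $\xi$, and move $P$ onto $f$. By (4.7) and (4.8), the terms containing derivatives of the cutoffs are $O(j^{2s-2})$ and $O(j^{-s})$, respectively. Since $Pf=P(H^s)$ by (4.2), letting $j\to\infty$ and using Lemma 4.1 proves the formula. ∎

**Proposition 4.3.** *In $\Omega$ we have $\delta^{1+2s}|\nabla Lh^s|\le C\omega(\delta)^2h^s$.*

*Proof.* We must show that $|\nabla L(H^s)(e_n)|\le C\varepsilon^2$. Take $\chi\in C_c^\infty(B_{1/2}(e_n))$ equal to $1$ on $B_{1/4}(e_n)$. The pairing in Lemma 4.2 equals
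$$\int\big(\chi P(H^s)\big)(\xi+z)\,K(\xi,\xi+z)\,dz+\int\Big(Q_0\,\Delta_y\big[(1-\chi)K\big]+(Q_1+Q_2)(1-\chi)K\Big)dy.$$
Lemma 4.1 and the interior bounds on $w$ give $\|\chi P(H^s)\|_{C^1}\le C\varepsilon^2$. By (4.7), the $\xi$-gradient of the first integral is therefore $O(\varepsilon^2)$. By (4.3), (4.4) and (4.8), the $\xi$-gradient of the second is at most
$$C\sum_{r=1,2,4,\dots}\big(\varepsilon^2r^{2\vartheta+\eta-s-1}+\varepsilon_0r^{\eta-s}\big)\le C\varepsilon^2.\qquad∎$$

## 5. Proofs of Theorems 1 and 2 and Corollary 4

**Proof of Theorem 1.** By (3.5) and Proposition 4.3, Proposition 3.3 applies with $R=h^s$ and $\mu=\omega^2$. If $0\le g\not\equiv0$, then $u>0$ in $\Omega$. Using Lemma 3.2, we obtain
$$\mathcal N[\Psi]\le C_u\frac{\omega(\delta)^2u+\delta^{s+\alpha}}{h^s},\qquad \delta|\nabla\log\Psi|\le C_u\big(\omega(\delta)^2+\delta^{\alpha-\eta}\big). \tag{5.1}$$
Together with $\delta|\nabla h|/h\to1$, this proves the last assertion of the theorem. For $g=1$ we may take $\alpha>2\vartheta$, which gives (1.2).

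For general $g$ we have $|u|\le\|g\|_{L^\infty}U$. Apply (5.1) to $U$ and to $u+(1+\|g\|_{L^\infty})U$, and subtract. This gives (1.3) with a constant depending on $g$. By (I), for each $x$ the map $g\mapsto\mathcal N[\Psi](x)$ is a continuous seminorm on the Banach space $\{\|g\|<\infty\}$. The uniform boundedness principle now gives (1.3) as stated. ∎

**Proof of Theorem 2.** If $0\le g\not\equiv0$, then (5.1) and Lemma 2.1(c) give $\log\Psi\in C(\overline\Omega)$. In particular $U\asymp h^s$. For general $g$, (1.3) then gives
$$\delta|\nabla\Psi|\le C\|g\|\big(\omega(\delta)^2+\delta^{\alpha/2}\big),$$
so $\Psi\in C(\overline\Omega)$. Now
$$\delta^{1-s}\nabla u=\Big(\frac h\delta\Big)^s\Big(s\Psi\frac{\delta\nabla h}h+\delta\nabla\Psi\Big),\qquad \frac h\delta=|\nabla h|(1+o(1)).$$
This proves (1.4) and the statement following it.

Assume $0\le g\not\equiv0$. If $\delta^{1-s}\nabla u\in C(\overline\Omega)$, then (1.4) and $\min\Psi>0$ show first that $\nabla h$ is bounded, and then that $|\nabla h|^{s-1}\nabla h\in C(\overline\Omega)$. Since $p\mapsto|p|^{s-1}p$ is a homeomorphism of $\mathbb R^n$, assertion 1 follows. Assertions 2 and 3 follow from $u\asymp h^s$, $\delta|\nabla u|\le Cu$ and $\delta|\nabla h|\le Ch$. ∎

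**Proof of Corollary 4.** By classical theory, $h\in C^{1,\gamma}(\overline\Omega)$ and $h\asymp\delta$. Expanding $h$ and $\nabla h$ at the nearest boundary point gives $|\nabla(h/\delta)|\le C\delta^{\gamma-1}$ almost everywhere. Hence $h/\delta\in C^\gamma(\overline\Omega)$.

Let $a=\min(2\gamma,\alpha)$ and $\omega(r)=r^{a/2}$. Theorems 1 and 2 give $|\Psi|\le C\|g\|$ and $\mathcal N[\Psi]\le C\|g\|\delta^a$. Thus $\Psi\in C^a(\overline\Omega)$. Treating separately the cases $|x-p|<\delta(x)/4$ and $|x-p|\ge\delta(x)/4$, we also see that $h\nabla\Psi$ belongs to $C^{\min(a,\tau)}(\overline\Omega)$ and vanishes on $\partial\Omega$. Both norms are at most $C\|g\|$. All the claims now follow from
$$u/\delta^s=(h/\delta)^s\Psi,\qquad \delta^{1-s}\nabla u=(h/\delta)^{s-1}\big(s\Psi\nabla h+h\nabla\Psi\big).\qquad∎$$

**The data of Fall and Jarohs.** If $s>1/2$ and $g$ is bounded, take $\sigma=0$, $\alpha=s$ and $\tau=2s-1$. If $g\in C^\sigma(\overline\Omega)$, any $\alpha\le s+\sigma$ with $\alpha<1$ is allowed.

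Now let $s\le1/2$ and $g=f(x,u)$ as in [FJ]. Finitely many applications of the rescaled interior Schauder estimates give $[u]_{\sigma;B^x}\le C\delta(x)^{-\sigma}$, so $\alpha=s$ is always allowed. In a $C^{1,\gamma}$ set we have $|u|\le C\delta^s$, and the same argument gives $[u]_{\sigma;B^x}\le C\delta(x)^{s-\sigma}$. Then any $\alpha\le s+\min(s,\sigma)$ with $\alpha<1$ is allowed.

In $C^{1,1}$ sets, Corollary 4 therefore gives the endpoint exponent $\beta=2s+\sigma-1$ in both settings of [FJ]. For Hölder or semilinear data it also gives $|\nabla(u/\delta^s)|\le C\delta^{\alpha-1}$ with some $\alpha>s$, as asked in [FJ, Remark 1.5].

## 6. Sharpness

In this section $n=2$ and $2\vartheta<s$. We identify $\mathbb R^2$ with $\mathbb C$, so that $e_2=i$, and write $K=K(i,\cdot)$.

### The sign of the quadratic term

Let $\mathcal H$ be the space of harmonic functions $v$ on $\mathbb H$ with $v(i)=0$, $\nabla v(i)=0$ and, for all small $\eta>0$,
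$$|\nabla v|\le C_\eta\langle y\rangle^{\vartheta+2\eta}y_2^{-\eta}. \tag{6.1}$$
Integration from $i$ gives $|v|\le C\langle y\rangle^{1+\vartheta+2\eta}$. Define
$$\mathcal Q(v)=\int_{\mathbb H}\Big(y_2^sv^2\Delta K-(1+s)K\big[(2-s)y_2^s|\nabla v|^2+2sy_2^{s-1}v\,\partial_2v\big]\Big)dy.$$
By (4.7), (4.8) and $2\vartheta<s$, the integrand has an integrable majorant depending only on the constants in (6.1).

**Lemma 6.1.** *$\mathcal Q(v)>0$ for every nonzero $v\in\mathcal H$.*

*Proof.* Put $\zeta=(y-i)/(y+i)$. Write $v=\operatorname{Re}f(\zeta)$, with $f$ holomorphic in the unit disc and $f=O(\zeta^2)$. Expand $(1-\zeta)f=\sum_{k\ge2}a_k\zeta^k$.

Suppose first that $f$ is holomorphic near the closed disc. We claim that
$$\mathcal Q(v)=\frac{\pi\,\Gamma(1+s)}{4^{1+s}}\sum_{k\ge2}\frac{\Gamma(k-s)}{(k-2)!}|a_k|^2. \tag{6.2}$$
Here $v$ is bounded and smooth up to $\partial\mathbb H$, with $\nabla v=O(\langle y\rangle^{-2})$ and $v=O(|y-i|^2)$. The definition of $K$ and (4.6)–(4.8) extend to complex $s$ with $0<\operatorname{Re}s<2$, with $\operatorname{Re}s$ in the bounds. So, for fixed $v$, both sides of (6.2) are holomorphic in this strip. It suffices to prove (6.2) for $1<s<2$.

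In that range the following integrations by parts have no boundary terms. Using $\Delta v^2=2|\nabla v|^2$ and then (4.6), we get
$$\mathcal Q(v)=\frac{s(s-1)}2\int_{\mathbb H}y_2^{1+s}K\,\Delta\Big(\frac{v^2}{y_2}\Big)dy=\frac{s(s-1)}2\int_{\mathbb H}\frac{y_2^{s-2}v^2}{|y-i|^{2+2s}}dy.$$
In the variable $\zeta$, the last integral is
$$4^{-s}\int_{|\zeta|<1}(1-|\zeta|^2)^{s-2}|\zeta|^{-2-2s}|1-\zeta|^2v^2\,dA(\zeta).$$
Write $v^2=\frac12|f|^2+\frac12\operatorname{Re}f^2$. On each circle $|\zeta|=r$, the function $|1-\zeta|^2f^2$ has only positive frequencies. Hence the mean of $|1-\zeta|^2v^2$ on that circle is $\frac12\sum|a_k|^2r^{2k}$. The beta integral gives (6.2).

For general $v$, let $v_r=\operatorname{Re}f(r\zeta)$ with $0<r<1$. Then $v_r=v\circ Y$, where
$$Y(y)=\frac{y+ia}{1-iay},\qquad a=\frac{1-r}{1+r}.$$
On $\mathbb H$ we have $|Y|\le\langle y\rangle$ and $|Y'|\le1$. The Schwarz–Pick lemma gives $|Y'|\le\operatorname{Im}Y/y_2$, so $|Y'|\le(\operatorname{Im}Y/y_2)^\eta$. Therefore the $v_r$ satisfy (6.1) uniformly, and $\mathcal Q(v_r)\to\mathcal Q(v)$ as $r\to1$. By Fatou's lemma, (6.2) holds for $v$ with "$\ge$" in place of "$=$". ∎

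Define
$$E=\frac{\delta^{2s}Lh^s}{\omega(\delta)^2h^s}.$$

**Lemma 6.2.** *Every sequence of points $x$ with $\delta(x)\to0$ has a subsequence along which $w/\varepsilon\to v\in\mathcal H$ in $C^\infty_{\rm loc}(\mathbb H)$ and $E(x)\to-c_{2,s}\mathcal Q(v)$.*

*Proof.* The convergence of $w/\varepsilon$ follows from the interior bounds on $w$, from (4.1), and from $\varepsilon_0=o(\varepsilon)$. Since $Q_0=O(|y-i|^4)$, Lemma 4.2 gives
$$L(H^s)(i)=-c_{2,s}\int\big(Q_0\Delta K+Q_1K+Q_2K\big)dy.$$
As $\tilde\Omega\subset B_{C/d}$, the last term contributes $O(\varepsilon_0d^{s-1-\eta})=O(d^{s-2\eta})=o(\varepsilon^2)$.

Divide the other two terms by $\varepsilon^2$. By (4.4), the region outside $B_r$ contributes $O(r^{2\vartheta+\eta-s})$. For fixed $r$ and small $t$, we eventually have $\tilde\delta<2t$ on $B_r\cap\{y_2<t\}$. By (4.3) and (2.5), that region contributes at most $C_rt^{s/2}$. On the remaining region, dominated convergence applies, using (4.7) near $i$. Let $t\to0$ and then $r\to\infty$. ∎

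### Proof of Theorem 3

*The domain.* Let $\varphi(z)=z/(z+i)^2$. On $\overline{\mathbb H}$ we have $|\varphi|+|z\varphi'|\le2\min(|z|,1/|z|)$, and $|\varphi(i)-\varphi(2i)|=1/36$. For small $q>0$ set
$$S(z)=\sum_{j\ge j_0}\omega(q^j)\,\varphi(z/q^j).$$
Summing geometric series gives $|S|+|zS'|\le C\omega(|z|)$. Hence $S$ has modulus of continuity $C\omega$.

At $z=iq^j$ and $z=2iq^j$, the terms with index different from $j$ total at most $Cq^{1/2}\omega(q^j)$, with $C$ absolute. We may therefore fix $q$ so that
$$|S(iq^j)-S(2iq^j)|\ge\omega(q^j)/72\qquad(j\ge j_0).$$
Then fix $j_0$ so large that $|S|\le1/2$.

The map $F(z)=z+\int_0^zS$ is conformal in $\mathbb H$ and bi-Lipschitz on $\overline{\mathbb H}$. Put $\Omega=\Omega_\omega=F(B_1(i))$. Its normal has modulus of continuity $C\omega$, so it is an $\omega$-flat $C^1$ domain. Also $0\in\partial\Omega$.

We have $-\Delta(h\circ F)=|F'|^2\in[1/4,9/4]$ in $B_1(i)$. Thus $h\circ F$ is $C^{1,1/2}$ on the closed disc, and its gradient does not vanish on the circle, by Hopf's lemma. The identity
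$$(\partial_zh)\circ F=\frac{\partial_z(h\circ F)}{1+S}$$
shows that $\nabla h\in C(\overline\Omega)$, that $\nabla h\ne0$ on $\partial\Omega$, and that $h\asymp\delta$. For large $j$ it also gives
$$|\nabla h(F(iq^j))-\nabla h(F(2iq^j))|\ge c\,\omega(q^j)-Cq^{j/2}\ge c'\omega(q^j). \tag{6.3}$$

*Part 1.* If $\Omega$ were $C^{1,\mathrm{Dini}}$, it would be $\omega_1$-flat for a Dini $\vartheta$-modulus $\omega_1$. By (3.5), the left side of (6.3) would be $O(\omega_1(q^j))$. This forces $\sum_j\omega(q^j)<\infty$, which proves part 1.

*Part 2.* Lemmas 6.1 and 6.2 give
$$\limsup_{\delta(x)\to0}E(x)\le0. \tag{6.4}$$
Fix $\lambda>0$ and let $x\to0$ with $\delta(x)\ge\lambda|x|$. Choose $j$ with $q^j\asymp|x|$. In the frame at $x$, the two points in (6.3) stay in a compact subset of $\mathbb H$. So (6.3) forces every limit $v$ in Lemma 6.2 to be nonzero. Applying this to a sequence that realizes the upper limit, we get
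$$\limsup_{x\to0,\ \delta(x)\ge\lambda|x|}E(x)<0. \tag{6.5}$$

We use (6.4) and (6.5) to build a subsolution. Define
$$\mathcal Lf(x)=c_{2,s}\,\mathrm{p.v.}\!\int_\Omega\frac{f(x)-f(p)}{|x-p|^m}\,\frac{h(p)^s}{h(x)^s}\,dp,\qquad I(r)=\int_r^1\omega(t)^2\frac{dt}t.$$
Then $L(h^sf)=h^s\mathcal Lf+fLh^s$. Also $\mathcal L(\Theta\circ f)\le\Theta'(f)\,\mathcal Lf$ for every convex $\Theta\in C^{1,1}_{\rm loc}$.

Dominated convergence in frames and (3.1) give $\delta^{2s}\mathcal L\log\rho\to b'(s)<0$. The function $t\mapsto-I(e^t)$ is convex, with derivative $\omega(e^t)^2$. Hence, for some $c_1>0$ and near $\partial\Omega$,
$$\delta^{2s}\mathcal L\big(-\tfrac12I(\rho)\big)\le-c_1\omega(\delta)^2. \tag{6.6}$$

Next let $J(p)=I(|p|)$ and $r=|x|\ge\delta=\delta(x)$. Since $0\le t\omega'(t)\le\vartheta\omega(t)$ almost everywhere, we have $r|\nabla J|+r^2|\nabla^2J|\le C\omega(r)^2$ on $B_{r/2}(x)$. Outside $B^x$ we have $h(p)/h(x)\le C|p-x|/\delta$. Split $\mathcal LJ(x)$ into three parts.

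* The ball $B^x$ contributes at most $C\omega(r)^2\delta^{1-2s}/r$, after symmetrization.
* The annulus $B_{r/2}(x)\setminus B^x$ contributes at most $C\omega(r)^2(r\delta)^{-s}$.
* On the rest, $|J(p)-J(x)|\le\omega(r)^2(1+|p|/r)^{2\vartheta}\,|\log(|p|/r)|$. Since $2\vartheta<s$, this part also contributes at most $C\omega(r)^2(r\delta)^{-s}$.

Using $\omega(r)\le(r/\delta)^\vartheta\omega(\delta)$, we conclude that
$$\delta^{2s}|\mathcal LJ(x)|\le C_2\,\omega(\delta)^2(\delta/|x|)^{s-2\vartheta}. \tag{6.7}$$

Put $V=h^s\exp\big(\kappa(J-\tfrac12I(\rho))\big)$ with $\kappa>0$. Since $I(r)=o(|\log r|)$, the function $V$ extends continuously by zero outside $\Omega$. It is locally $C^{1,1}$ in $\Omega$. By convexity of the exponential, (6.6) and (6.7), near $\partial\Omega$ we have
$$LV\le V\,\frac{\omega(\delta)^2}{\delta^{2s}}\Big[E+\kappa\big(C_2(\delta/|x|)^{s-2\vartheta}-c_1\big)\Big].$$

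Choose $\lambda$ small enough that $C_2\lambda^{s-2\vartheta}\le c_1/2$. By (6.5), we can then fix $\kappa>0$ so that the bracket is negative when $\delta\ge\lambda|x|$ and $\delta$ is small. By (6.4), it is also negative when $\delta<\lambda|x|$ and $\delta$ is small. Thus $LV\le0$ near $\partial\Omega$, and comparison gives $U\ge cV$.

At $x_r=F(ir)$ we have $|x_r|\asymp\rho(x_r)\asymp r$. Therefore
$$U(x_r)\ge c\,h(x_r)^se^{\kappa I(r)/2}.$$
If $I(0+)=\infty$, then $U/\delta^s$ is unbounded. So is $\delta^{1-s}\nabla U$, because $\delta|\nabla U|/U\to s$ by Theorem 1. ∎
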